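\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rs}{\operatorname{rs}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}

\title{On the Hardness of Unique Decoding\\ for Maximum Rank Distance Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the decoding of linear rank-metric codes in $\F_{q^m}^n$ below half their minimum distance. For every $q$ we prove that this problem is NP-hard under randomized reductions, even for MRD (maximum rank distance) codes. At every fixed rate and for every $\varepsilon>0$ it is hard to correct errors of rank $n^\varepsilon$. At every fixed minimum distance $d\geq5$ it is hard to correct errors of rank two. The first result also holds for $m=n$, for codes on the Gilbert--Varshamov bound. The proofs rest on the genericity of the MRD property, which persists in linear families of generator matrices that hide an error of small rank.
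\end{abstract}

\section{Introduction}

A rank-metric code of minimum distance $d$ determines every error of rank less than $d/2$. For a given length and dimension this radius is largest for MRD (maximum rank distance) codes. The first such codes are due to Delsarte \cite{de78} and Gabidulin \cite{ga85}, and they can be decoded up to this radius in polynomial time. Neri, Horlemann-Trautmann, Randrianarisoa and Rosenthal \cite{nhrr} showed that they are exceptional: over a large extension field almost every systematic generator matrix yields an MRD code, and almost none yields a Gabidulin code.

One is thus led to ask whether all linear MRD codes, or all linear rank-metric codes, can be decoded efficiently below half their minimum distance. Errors of such small rank are also the ones used in rank-based encryption. In the Hamming metric the question was raised by Vardy \cite{va97}, and hardness at radius $(1/2+\varepsilon)d$ was shown in \cite{dms}. In the rank metric, Gaborit and Z\'emor \cite{gz} embedded Hamming-metric codes by means of a random vector. This gives randomized hardness of the unrestricted decoding and minimum distance problems, and of approximating them within constant factors. The embedding also transfers the recent polynomial factors for the Hamming metric, for which see \cite{oa} and the later work \cite{gao,svp}. Deterministic NP-hardness of the exact rank-metric problems was obtained by Gaborit \cite{gab26}, already for decoding Gabidulin codes of dimension one, and by Gandikota, Jha and Venkitesh \cite{gjv} at every rate. To our knowledge, none of the known rank-metric hardness results reaches below half the minimum distance.

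In this paper we answer the question in the negative, assuming $\NP\neq\RP$. We show that at any fixed rate no polynomial-time algorithm corrects errors of rank $n^\varepsilon$ in all linear MRD codes of length $n$, although their minimum distance is linear in $n$. We show the same for errors of rank two in MRD codes of any fixed minimum distance $d\geq 5$. The latter radius is optimal, since errors of rank one are easy to correct. We also find that it is hard to tell an MRD code of given rate from a code of minimum distance at most $n^\varepsilon$.

The main tool is the idea of \cite{nhrr}: the MRD property of $\rs[I_k\mid X]$ consists of finitely many conditions, indexed by subspaces over $\F_q$, and a random $X$ rarely violates any of them. We draw $X$ from a linear family built from a Boolean formula, so that a satisfying assignment gives an error of small rank for \emph{every} member of the family. For errors of rank two the family comes from the moment matrices of Guruswami, Ren and Tang \cite{grt}. For constant rate we construct it from Hankel matrices and the Frobenius map. Recovering an assignment from a Hankel matrix of moments of small rank is an idea from \cite{oa}, also used in \cite{hs}.

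Section \ref{sec:prelim} collects what we need on rational functions, rank-metric codes and quadratic systems. In Section \ref{sec:generic} we prove that the MRD property is generic in suitable linear families. Section \ref{sec:hard} constructs the two families and derives the hardness results. Section \ref{sec:conclusion} contains some final remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite Fields and Rational Functions}

The prime power $q$ is fixed throughout, and $\bar\F_q$ is an algebraic closure of $\F_q$. For an $\F_q$-space $U$ we put $\bar U=U\otimes_{\F_q}\bar\F_q$. Vectors are rows, and $A^{[t]}$ is obtained from a vector or matrix $A$ by raising each entry to the power $q^t$. We use the following standard facts, see \cite{ln}.
\begin{itemize}
\item If $\omega=(\omega_1,\dots,\omega_\nu)$ is a basis of $\F_{q^\nu}$ over $\F_q$, then the \emph{Moore matrix} with rows $\omega^{[0]},\dots,\omega^{[\nu-1]}$ is invertible.
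\item An irreducible polynomial of degree $D$ over $\F_q$ stays irreducible over $\F_{q^m}$ if $\gcd(D,m)=1$.
\end{itemize}
An irreducible polynomial of degree $D$ over $\F_q$ can be computed in time polynomial in $D$ \cite{sh90}.

For a non-zero $p\in\F_q[T]$ let
$$\R(p):=\{f/p\mid f\in\F_q[T],\ \deg f\leq\deg p\}.$$
Let $z\in\bar\F_q\cup\{\infty\}$ and let $\varphi$ be a rational function without a pole at $z$. We write $c_{z,i}(\varphi)$ for the coefficient of $(T-z)^i$ in the expansion of $\varphi$ at $z$, or of $T^{-i}$ if $z=\infty$. We set $\infty^q=\infty$.

\begin{lemma}\label{lem:taylor}
\begin{enumerate}
\item Let $e_z$, for $z\in\bar\F_q\cup\{\infty\}$, be non-negative integers that vanish at the roots of $p$ and have sum $e\leq\deg p$. Put $g=\prod_{z\neq\infty}(T-z)^{e_z}$. Then the linear forms $c_{z,i}$ with $0\leq i<e_z$ are linearly independent on $\bar\R(p)$. Their common kernel is spanned by the functions $T^jg/p$ with $0\leq j\leq\deg p-e$.
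\item If $\varphi$ has no pole at $z^q$, then $c_{z,qi}(\varphi(T^q))=c_{z^q,i}(\varphi)$, and $c_{z,j}(\varphi(T^q))=0$ whenever $q\nmid j$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item The function $f/p$ lies in the common kernel if and only if $g\mid f$ and $\deg f\leq\deg p-e_\infty$. This is the stated space. It has codimension $e$, so the $e$ forms are independent.
\item Substitute $T^q$ into the expansion of $\varphi$ at $z^q$. For finite $z$ use $T^q-z^q=(T-z)^q$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Rank-metric Codes}

The \emph{rank} $\rk(v)$ of $v\in\F_{q^m}^n$ is the dimension of the $\F_q$-span of its entries. The rank of a matrix is the usual one. A \emph{linear code} is an $\F_{q^m}$-subspace $\C\subseteq\F_{q^m}^n$, given as the row space $\rs(G)$ of a generator matrix $G$. We write $d(\C)$ for the least rank of a non-zero codeword, and $d(y,\C)$ for the least rank in the coset $y+\C$. A code of dimension $k$ satisfies the Singleton bound $d(\C)\leq n-k+1$, and is \emph{MRD} if equality holds.

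To treat large and small extension degrees together we use the following form of the Gilbert--Varshamov radius, cf.\ \cite{lo14}.

\begin{definition}
For $1\leq k<n\leq m$ let $\delta=\delta(n,k,m)$ be the largest integer in $\{0,\dots,n\}$ with
$$(m-\delta)(n-\delta)\geq m(k-1)+n .$$
\end{definition}

\begin{lemma}\label{lem:delta}
We have $\lfloor n-\sqrt{nk}\rfloor\leq\delta\leq n-k$. If $m\geq k(n-k)+n$, then $\delta=n-k$.
\end{lemma}

\begin{proof}
The product $(m-r)(n-r)$ decreases for $0\leq r\leq n$. For $r\leq n-\sqrt{nk}$ it equals
$$(n-r)^2+(m-n)(n-r)\geq nk+(m-n)k\geq m(k-1)+n.$$
For $r=n-k+1$ it is at most $m(k-1)$, and for $r=n-k$ it is $mk-k(n-k)$.
\end{proof}

So for $m\geq k(n-k)+n$ the codes of dimension $k$ with $d(\C)>\delta$ are exactly the MRD codes.

\begin{definition}
A randomized algorithm \emph{corrects errors of rank $r$} in a class of linear codes if it does the following. Given a generator matrix of a code $\C$ in the class and a word $y$ with $d(y,\C)\leq r$, it returns with probability at least $2/3$ a codeword $c$ with $\rk(y-c)\leq r$.
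\end{definition}

Nothing is required on other inputs, on which we stop the algorithm when its time bound is reached.

\begin{remark}\label{rem:one}
Errors of rank one can be corrected in polynomial time in every linear code. Let $H$ be a parity check matrix and $Hy^\top\neq0$. The system $Hv^\top=\mu Hy^\top$ is $\F_q$-linear in $(v,\mu)\in\F_q^n\times\F_{q^m}$, and the words of rank one in $y+\C$ are the $\mu^{-1}v$ given by its solutions with $\mu\neq0$.
\end{remark}

\subsection{Quadratic Systems}

A \emph{quadratic system} is a list of polynomials of degree at most two in $\F_q[u_1,\dots,u_\nu]$ that contains $u_1-1$. A \emph{solution} is a common zero in $\{0,1\}^\nu$. After removing linearly dependent polynomials, the size of the system is polynomial in $\nu$. We may take $\nu$ larger than any given constant, by adding variables that are required to be zero.

A Boolean formula yields a quadratic system whose solutions correspond bijectively to its satisfying assignments. One takes a variable for every input and every gate, expresses the gates by $u_l=u_iu_j$, $u_l=u_i+u_j-u_iu_j$ or $u_l=1-u_i$, and sets the output to $1$.

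Valiant and Vazirani \cite{vv} gave a randomized polynomial-time transformation of formulas that preserves unsatisfiability and, with inverse polynomial probability, turns a satisfiable formula into one with exactly one satisfying assignment. Since solutions can be verified, their result has the following consequence.

\begin{theorem}[\cite{vv}]\label{thm:vv}
Suppose that a randomized polynomial-time algorithm finds, with probability at least $1/2$, the solution of every quadratic system that has exactly one. Then $\NP=\RP$.
\end{theorem}

We also need the usual linearization. Given a quadratic system, let $L\subseteq\F_q^{\nu\times\nu}$ be the space of symmetric matrices $W$ that satisfy $W_{ii}=W_{1i}$ for all $i$, as well as the equations of the system with $u_iu_j$, $u_i$, $1$ replaced by $W_{ij}$, $W_{1i}$, $W_{11}$.

\begin{lemma}\label{lem:L}
The matrices of rank one in $\bar L$ are the non-zero multiples of the matrices $a^\top a$, where $a$ is a solution.
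\end{lemma}

\begin{proof}
A symmetric matrix of rank one is a multiple of $a^\top a$ for some $a\neq0$. The conditions $a_i^2=a_1a_i$ force $a_1\neq0$, so we may take $a_1=1$. They then say that $a\in\{0,1\}^\nu$, and the remaining conditions say that $a$ is a solution.
\end{proof}

\section{Genericity Results}\label{sec:generic}

In \cite{nhrr} all entries of $X$ in $[I_k\mid X]$ are chosen independently. The aim of this section is to reach the same conclusion when $X$ ranges over a smaller linear space. We first put the probability estimate into a first-moment form, which is standard, cf.\ \cite{br,lo14}.

\begin{lemma}\label{lem:count}
Let $1\leq k<n\leq m$ and $\delta=\delta(n,k,m)$.
\begin{enumerate}
\item If a random linear code $\C\subseteq\F_{q^m}^n$ satisfies $\Pr(v\in\C)\leq2q^{-m(n-k)}$ for all $v\neq0$, then $\Pr(d(\C)>\delta)\geq1-16q^{-n}$.
\item If a random set $S\subseteq\F_{q^m}^n$ satisfies $\Pr(v\in S)\leq q^{-m(n-k)}$ for all $v$, then with probability at least $1-2q^{-2k}$ it contains no word of rank less than $\delta$.
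\end{enumerate}
\end{lemma}

\begin{proof}
A word of rank at most $r$ lies in the $\F_{q^m}$-span of an $r$-dimensional subspace of $\F_q^n$, and there are at most $4q^{r(n-r)}$ such subspaces. Hence the number of these words is at most
$$4q^{r(n-r)+mr}=4q^{mn-(m-r)(n-r)}.$$
\begin{enumerate}
\item The expected number of non-zero codewords of rank at most $\delta$ is at most $8q^{mk-(m-\delta)(n-\delta)}\leq8q^{m-n}$. If there is one such word, its multiples give $q^m-1\geq q^m/2$ of them. Markov's inequality gives the claim.
\item Since $\delta\leq n-k$, we have
$$(m-\delta+1)(n-\delta+1)\geq mk+2(n-\delta)+1\geq mk+2k+1 .$$
So the expected number of words of rank less than $\delta$ in $S$ is at most $4q^{-2k-1}\leq 2q^{-2k}$.\qedhere
\end{enumerate}
\end{proof}

Now let $M_0,M_1,\dots,M_\kappa\in\F_q^{\ell\times b}$ and $n=\kappa+b$. For $x\in\F_{q^m}^\kappa$ we write $M(x)=\sum_{i=1}^\kappa x_iM_i$. For $\beta\in\F_{q^m}^\ell$ let $X(\beta)$ be the matrix with rows $\beta M_1,\dots,\beta M_\kappa$, and put
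$$\C(\beta):=\rs[\,I_\kappa\mid X(\beta)\,],\qquad y(\beta):=(0,\beta M_0)\in\F_{q^m}^n .$$
The codewords are the vectors $(x,\beta M(x))$, and the coset $y(\beta)+\C(\beta)$ consists of the vectors
$$e(x):=\big(x,\ \beta(M_0+M(x))\big).$$

\begin{lemma}\label{lem:family}
\begin{enumerate}
\item If $x\in\F_q^\kappa$ and $A\in\F_q^{\ell\times b}$, then $\rk(x,\beta A)\leq1+\rk A$ for every $\beta$.
\item If $A\in\F_{q^m}^{\ell\times b}$, $w\in\F_{q^m}^b$ and $\beta$ is uniformly random, then $\Pr(\beta A=w)\leq q^{-m\rk A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The entries of $x$ lie in $\F_q$, and those of $\beta A$ lie in the image under $\beta$ of the $\F_q$-column space of $A$. This proves the first part. For the second, $\beta A$ is uniformly distributed on $\rs(A)$.
\end{proof}

Thus a matrix of small rank over $\F_q$ gives a word of small rank for all $\beta$. In the absence of matrices of small rank, a random member of the family has the distance of a fully random code.

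\begin{theorem}\label{thm:generic}
Let $1\leq k<n\leq m$, $\kappa=k$ and $b=n-k$, and let $\beta$ be uniformly random.
\begin{enumerate}
\item If $\rk M(x)=n-k$ for all non-zero $x\in\F_{q^m}^k$, then
$$\Pr\big(d(\C(\beta))>\delta\big)\geq1-16q^{-n}.$$
In particular, for $m\geq k(n-k)+n$ the code $\C(\beta)$ is MRD with at least this probability.
\item If $\rk(M_0+M(x))=n-k$ for all $x\in\F_{q^m}^k$, then
$$\Pr\big(d(y(\beta),\C(\beta))\geq\delta\big)\geq1-2q^{-2k}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
A non-zero word $(x,w)$ lies in $\C(\beta)$ only if $x\neq0$ and $\beta M(x)=w$. A word $(x,w)$ lies in the coset only if $\beta(M_0+M(x))=w$. Under the respective hypothesis each of these events has probability at most $q^{-m(n-k)}$, by Lemma \ref{lem:family}. Now apply Lemmas \ref{lem:count} and \ref{lem:delta}.
\end{proof}

\begin{remark}
If $M(x)$ consists of the blocks $x_1I_b,\dots,x_kI_b$, one above the other, then $X(\beta)$ is a uniformly random matrix, which is the setting of \cite{nhrr}. There the non-MRD codes are described by the hypersurfaces $\det([I_k\mid X]A)=0$, for $A\in\F_q^{n\times k}$ of rank $k$. For large $m$ the rank hypothesis guarantees that our family lies in none of them, so that the MRD criterion holds on a non-empty Zariski-open subset of it.
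\end{remark}

If the ranks are large but not full, we can still obtain an MRD code by enlarging $\C(\beta)$.

\begin{theorem}\label{thm:enlarge}
Let $1\leq t<b$ and $m\geq t(n-t)+n$. Suppose that $\rk M(x)\geq t$ for all non-zero $x\in\F_{q^m}^\kappa$. Choose $\beta$ and $B\in\F_{q^m}^{b\times t}$ uniformly and independently. Then, with probability at least $1-16q^{-n}$, the code
$$\C(\beta,B):=\{(x,w)\in\F_{q^m}^\kappa\times\F_{q^m}^b\mid(w-\beta M(x))B=0\}\ \supseteq\ \C(\beta)$$
is MRD with minimum distance $t+1$.
\end{theorem}

\begin{proof}
Fix $(x,w)\neq0$. The vector $w-\beta M(x)$ is zero with probability at most $q^{-mt}$. If it is non-zero, its product with $B$ vanishes with probability $q^{-mt}$. Lemma \ref{lem:count}, with $k=n-t$ and $\delta=t$, shows that the minimum distance exceeds $t$ with the stated probability. As the dimension is at least $n-t$, the Singleton bound is then attained.
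\end{proof}

\section{Hardness Results}\label{sec:hard}

It remains to turn a quadratic system with a unique solution into matrices $M_0,\dots,M_\kappa$. The solution should give a matrix $M_0+M(x)$ of small rank, while $M(x)$ should have large rank for every non-zero $x$ over the extension field. We first give a direct construction, which works for constant minimum distance, and then a more economical one for constant rate.

\subsection{Hardness for Errors of Rank Two}

Fix a quadratic system and an integer $t\geq1$. Let $\mathcal B_j$ be the span of the monomials $u_S=\prod_{i\in S}u_i$ with $|S|\leq j$ in $\F_q[u_1,\dots,u_\nu]/(u_1^2-u_1,\dots,u_\nu^2-u_\nu)$. Let $U$ be the space of linear forms $E$ on $\mathcal B_{6t}$ that vanish on $f\mathcal B_{6t-2}$ for every $f$ in the system. The \emph{moment matrix} of $E$ is
$$P(E):=\big(E(u_Su_{S'})\big)_{|S|,|S'|\leq3t}.$$
This is the construction of \cite{grt}, where it is analyzed for systems without a solution. We need a version for systems with one solution. The first step of its proof is taken from there.

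\begin{lemma}\label{lem:moment}
Suppose that the system has exactly one solution. If $E\in\bar U$ is non-zero and $E(1)=0$, then $\rk P(E)\geq t$.
\end{lemma}

\begin{proof}
Substituting $1-u_i$ for some of the $u_i$ preserves each $\mathcal B_j$ and the rank of $P(E)$. The equation $u_1=1$ plays no special role here, so we may assume that the solution is $0$.

Suppose that $\rk P(E)<t$. Let $S$ be minimal with $E(u_S)\neq0$, and note that $S\neq\emptyset$. Take the rows indexed by the subsets of $S$ of size $\lfloor|S|/2\rfloor$, and the columns indexed by their complements in $S$. By minimality they form an invertible diagonal matrix. Hence
$$|S|\leq\binom{|S|}{\lfloor|S|/2\rfloor}<t.$$

Starting with $p_0=u_S$, we construct idempotents $p_j\in\mathcal B_{t+2j}$ that are multiples of $u_S$ and satisfy $E(p_j)\neq0$. Let $j<t$, and assume that for every $i$ there is $a_i\in\{0,1\}$ such that $E$ vanishes on $p_j(u_i-a_i)\mathcal B_1$. Every quadratic $f$ satisfies $f-f(a)\in\sum_i(u_i-a_i)\mathcal B_1$. For $f$ in the system we get $f(a)E(p_j)=E(p_jf)=0$, so $a$ is a solution. But for $i\in S$ we have $p_ju_i=p_j$, which forces $a_i=1$. This contradicts uniqueness.

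Therefore there are an index $i$ and $v,v'\in\{1,u_1,\dots,u_\nu\}$ such that $E$ is non-zero on both
$$p_{j+1}:=p_ju_iv\qquad\text{and}\qquad r_j:=p_j(1-u_i)v'.$$
The elements $r_0,\dots,r_{t-1}$ are idempotents in $\mathcal B_{3t}$. For $j<j'$ we have $r_jr_{j'}=0$, since $r_{j'}$ is a multiple of $p_{j+1}$. Thus $(E(r_jr_{j'}))_{j,j'}$ is an invertible diagonal matrix of size $t$, contradicting $\rk P(E)<t$.
\end{proof}

\begin{theorem}\label{thm:two}
Let $d\geq5$ be fixed. Unless $\NP=\RP$, no randomized polynomial-time algorithm corrects errors of rank two in all linear MRD codes of minimum distance $d$. This holds already for codes in $\F_{q^m}^n$ with $m=dn$.
\end{theorem}

\begin{proof}
Take a system with a unique solution $a$, and let $t=d-1$. Evaluation at $a$ is an element $E_a\in U$ with $E_a(1)=1$ and $\rk P(E_a)=1$. In time $\nu^{O(t)}$ we compute some $E_0\in U$ with $E_0(1)=1$ and a basis $E_1,\dots,E_\kappa$ of $\{E\in U\mid E(1)=0\}$. Put $M_i=P(E_i)$, and let $n$ be the resulting length. Then $E_a=E_0+\sum_ix_iE_i$ for some $x\in\F_q^\kappa$, and $\rk e(x)\leq2$ by Lemma \ref{lem:family}.

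Let $m=dn\geq t(n-t)+n$, and run the algorithm on $\C(\beta,B)$ and $y(\beta)$ for random $\beta$ and $B$. By Lemma \ref{lem:moment} and Theorem \ref{thm:enlarge}, for large $\nu$ this code is MRD of minimum distance $d$ with probability at least $3/4$. In that case $e(x)$ is the only word of rank at most two in the coset of $y(\beta)$, because $d\geq5$. So with probability at least $1/2$ we learn $e(x)$, hence $x$, hence $a_i=E_a(u_i)$ for all $i$. Theorem \ref{thm:vv} gives $\NP=\RP$.
\end{proof}

By Remark \ref{rem:one}, the radius two cannot be lowered.

\subsection{Hardness for Codes of Constant Rate}

The dimension of $U$ is only bounded by $\nu^{O(t)}$. We now build a space whose dimension is linear in the rank that it guarantees.

Fix a quadratic system with linearization $L$, and a basis $\omega$ of $\F_{q^\nu}$ over $\F_q$. Let $Y\subseteq\F_{q^\nu}^{\nu\times\nu}$ be the $\F_{q^\nu}$-span of $L$, regarded as a vector space over $\F_q$ with a fixed basis. Let $h\in\F_q[T]$ be monic and irreducible of degree $D>\nu$, and put $s=\lfloor D/2\rfloor$. Note that for $\varphi\in\R(h)$ both $\varphi$ and $\varphi(T^q)$ lie in $\R(h^q)$.

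\begin{definition}
Let $V$ be the $\F_q$-space of all $\F_q$-linear maps $E:\R(h^q)\to Y$ with
\begin{align}
E(\varphi(T^q))&=E(\varphi)^{[1]}&&\text{for all }\varphi\in\R(h),\label{eq:frob}\\
\omega^{[1]}E(\varphi)&=\omega E(T\varphi)&&\text{for all }\varphi\in\R(h)\text{ with }\varphi(\infty)=0.\label{eq:eig}
\end{align}
For $E\in V$ define the block Hankel matrix
$$N(E):=\big(E(T^{i+j}/h^q)\big)_{0\leq i\leq qD-s+1,\ 0\leq j<s},$$
where each element of $Y$ is written as its column of coordinates. It is a matrix over $\F_q$ with $s$ columns.
\end{definition}

We have $\dim V\leq(qD+1)\nu^3$, and a basis of $V$ can be found by linear algebra. Taking $\varphi=1$ in \eqref{eq:frob} shows that $E(1)$ has entries in $\F_q$. Hence $\lambda(E):=E(1)_{11}$ is a linear form on $V$.

\begin{lemma}\label{lem:honest}
For a solution $a$ put $\eta_a:=(\omega a^\top)^{q-1}$ and $E_a(\varphi):=\varphi(\eta_a)\,a^\top a$. Then $E_a\in V$, $\lambda(E_a)=1$ and $\rk N(E_a)\leq\nu$.
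\end{lemma}

\begin{proof}
The degree of $\eta_a$ over $\F_q$ is at most $\nu<D$, so $h(\eta_a)\neq0$ and $E_a$ is well defined. Equation \eqref{eq:frob} holds since $\varphi(\eta_a^q)=\varphi(\eta_a)^q$. Equation \eqref{eq:eig} holds since $\omega^{[1]}a^\top=(\omega a^\top)^q=\eta_a\,\omega a^\top$. Moreover $\lambda(E_a)=a_1^2=1$.

The coefficient vector of every $g\in\F_q[T]$ with $\deg g<s$ and $g(\eta_a)=0$ lies in the right kernel of $N(E_a)$. So this kernel has codimension at most $\nu$.
\end{proof}

The central step is the converse: the solutions are the only source of rank deficiency, even over the extension field.

\begin{lemma}\label{lem:key}
Let $\gcd(D,m)=1$ and $E\in V\otimes\F_{q^m}$. If $\rk N(E)<s$, then $E$ lies in the subspace of $\bar V$ spanned by the $E_a$, where $a$ runs through the solutions.
\end{lemma}

\begin{proof}
We regard $E$ as an $\bar\F_q$-linear map $\bar\R(h^q)\to\bar Y$. For $t\in\mathbb Z$ the $\F_q$-linear map $W\mapsto W^{[t]}$ from $Y$ to $\bar L$ extends to an $\bar\F_q$-linear map $\pi_t:\bar Y\to\bar L$. Since $Y=\bigoplus_i\omega_iL$ and the Moore matrix is invertible, the $\pi_t$ have trivial common kernel. Hence $E$ is determined by the maps $F_t:=\pi_t\circ E$. Raising \eqref{eq:frob} and \eqref{eq:eig} to the power $q^t$ and then extending linearly, we obtain for all $t\in\mathbb Z$
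\begin{align}
F_t(\varphi(T^q))&=F_{t+1}(\varphi)&&\text{for }\varphi\in\bar\R(h),\label{eq:frobt}\\
\omega^{[t+1]}F_t(\varphi)&=\omega^{[t]}F_t(T\varphi)&&\text{for }\varphi\in\bar\R(h)\text{ with }\varphi(\infty)=0.\label{eq:eigt}
\end{align}

First we express $F_t$ through Taylor coefficients. A non-zero vector in the right kernel of $N(E)$ gives a non-zero $g\in\F_{q^m}[T]$ of degree less than $s$ such that
$$F_t(T^ig/h^q)=0\qquad\text{for }0\leq i\leq qD-(s-1)\text{ and all }t.$$
The polynomial $h$ is irreducible over $\F_{q^m}$ and has larger degree than $g$, so $g$ and $h$ have no common root. Let $e_z$ be the multiplicity of $z\in\bar\F_q$ as a root of $g$, and let $e_\infty=s-1-\deg g$. These numbers have sum $s-1$. By part 1 of Lemma \ref{lem:taylor} there are unique matrices $W_{t,z,i}\in\bar L$, zero for $i\geq e_z$, such that
$$F_t(\varphi)=\sum_{z,i}c_{z,i}(\varphi)\,W_{t,z,i}\qquad\text{for all }\varphi\in\bar\R(h^q).$$

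Next we use the Frobenius condition. By part 2 of Lemma \ref{lem:taylor}, Equation \eqref{eq:frobt} reads
$$\sum_{z,i}c_{z^q,i}(\varphi)\,W_{t,z,qi}=\sum_{z,i}c_{z,i}(\varphi)\,W_{t+1,z,i}\qquad\text{for all }\varphi\in\bar\R(h).$$
The forms occurring here are among the $c_{z,i}$ with $i<e_z+e_{z^{1/q}}$. These bounds have sum $2(s-1)\leq D$. They vanish at the roots of $h$, since the Frobenius map permutes those roots. So the forms are independent on $\bar\R(h)$, and
$$W_{t+1,z^q,i}=W_{t,z,qi}\qquad\text{for all }t,z,i.$$
Iterating gives $W_{t,z,i}=W_{t-j,\,z^{1/q^j},\,q^ji}$ for every $j\geq0$. If $i>0$, the right hand side is zero for large $j$. If $i=0$, we find that $W_{t,z^{q^t},0}=W_{0,z,0}=:W_z$. Therefore
\begin{equation}\label{eq:points}
F_t(\varphi)=\sum_{z\in Z}\varphi(z^{q^t})\,W_z,
\end{equation}
where $Z=\{z\mid W_z\neq0\}$ has fewer than $s$ elements and contains no root of $h$.

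Now we exclude the point at infinity. Fix $t$ and apply \eqref{eq:eigt} to $\varphi=f/h$, where $f$ is monic of degree $D-1$ and vanishes at $z^{q^t}$ for all finite $z\in Z$. Then $\varphi(\infty)=0$ and $(T\varphi)(\infty)=1$, so $\omega^{[t]}W_\infty=0$. This holds for all $t$, and hence $W_\infty=0$.

Finally let $z\in Z$. Fix $t$ and choose $f$ of degree less than $s$ such that $\varphi=f/h$ equals $1$ at $z^{q^t}$ and vanishes at the other points in \eqref{eq:points}. Then \eqref{eq:eigt} gives
\begin{equation}\label{eq:rows}
\omega^{[t+1]}W_z=z^{q^t}\,\omega^{[t]}W_z .
\end{equation}
So all rows of the product of the Moore matrix with $W_z$ are multiples of the first, and $\rk W_z=1$. By Lemma \ref{lem:L} we have $W_z=\gamma_z\,a_z^\top a_z$ for a solution $a_z$ and a scalar $\gamma_z\neq0$. As $\omega a_z^\top\neq0$, Equation \eqref{eq:rows} with $t=0$ yields $z=\eta_{a_z}$. Thus \eqref{eq:points} says that $\pi_t\circ E=\sum_{z\in Z}\gamma_z\,\pi_t\circ E_{a_z}$ for all $t$. Hence $E=\sum_{z\in Z}\gamma_zE_{a_z}$.
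\end{proof}

We now fit these matrices to a prescribed length, dimension and extension degree.

\begin{proposition}\label{prop:matrices}
Fix a rational $0<R<1$ and $c\geq1$. There is a constant $K$ such that the following holds for all large $\nu$. Given a quadratic system in $\nu$ variables and integers $n\geq\nu^5$, $n\leq m\leq n^c$ and $k=\lfloor Rn\rfloor$, one can compute in time polynomial in $n$ matrices $M_0,\dots,M_k$ over $\F_q$ with $n-k$ columns and the following properties.
\begin{enumerate}
\item For every solution $a$ there is $x_a\in\F_q^k$, with last entry zero, such that $1+\rk(M_0+M(x_a))\leq K\nu^4$. The solution $a$ can be computed from $x_a$ in polynomial time.
\item If there is at most one solution, then $\rk M(x)=n-k$ for all non-zero $x\in\F_{q^m}^k$.
\item If there is no solution, then $\rk(M_0+M(x))=n-k$ for all $x\in\F_{q^m}^k$.
\end{enumerate}
\end{proposition}

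\begin{proof}
Let $D_0=\lfloor k/(2q\nu^3)\rfloor$. Since $\nu^3\leq n^{3/5}$, we have $D_0/2>n^{1/3}>\nu$ for large $\nu$. At most $3c$ primes greater than $n^{1/3}$ divide $m$, whereas the number of primes in $(D_0/2,D_0]$ tends to infinity. So we can choose a prime $D$ in this interval that does not divide $m$. We form $V$ with this $D$. Then $\dim V\leq k$ and $w:=\lceil(n-k)/s\rceil=O(\nu^3)$.

Let $N^*(E)$ consist of the first $n-k$ columns of the block diagonal matrix with $w$ blocks $N(E)$. Its rank is at most $w\rk N(E)$, and it equals $n-k$ whenever $\rk N(E)=s$.

Choose a basis $E_1,\dots,E_\kappa$ of $\ker\lambda$ and, if $\lambda\neq0$, some $E_0\in V$ with $\lambda(E_0)=1$. Each $M_i$ consists of a top block of the size of $N^*(E)$, with $k+1$ square blocks numbered $0,\dots,k$ below it. If $E_i$ has been defined, the top block of $M_i$ is $N^*(E_i)$. Otherwise block number $i$ is $I_{n-k}$. All other blocks are zero.

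If $a$ is a solution, then $\lambda(E_a)=1$. So $\kappa<k$ and $E_a=E_0+\sum_{i=1}^\kappa x_iE_i$ with $x_i\in\F_q$. Let $x_a=(x_1,\dots,x_\kappa,0,\dots,0)$. By Lemma \ref{lem:honest} the rank of $M_0+M(x_a)$ is at most $w\nu=O(\nu^4)$. Since $a$ is the first row of $E_a(1)$, part 1 follows.

Suppose now that $\sum_{i=0}^kx_iM_i$ has rank less than $n-k$, where the $x_i\in\F_{q^m}$ are not all zero. Then $x_i=0$ whenever $E_i$ is undefined. So $E=\sum_ix_iE_i$ is non-zero and $\rk N(E)<s$. By Lemma \ref{lem:key} a solution exists. If it is unique, then $E$ is a non-zero multiple of $E_a$, and so $x_0=\lambda(E)\neq0$. This proves parts 2 and 3.
\end{proof}

Combining this with Section \ref{sec:generic}, we arrive at the main result.

\begin{theorem}\label{thm:main}
Fix a prime power $q$, a rational $0<R<1$ and $0<\varepsilon<1$. Let $m=m(n)\geq n$ be polynomially bounded and computable in time polynomial in $n$. Put $k=\lfloor Rn\rfloor$ and $\delta=\delta(n,k,m)$.
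\begin{enumerate}
\item Unless $\NP=\RP$, no randomized polynomial-time algorithm corrects errors of rank $n^\varepsilon$ in all $k$-dimensional linear codes $\C\subseteq\F_{q^m}^n$ with $d(\C)>\delta$.
\item A randomized polynomial-time algorithm maps each Boolean formula to a word $y$ and two $k$-dimensional linear codes $\C,\C'$ in some $\F_{q^m}^n$, with the following properties. If the formula is satisfiable, then always
$$d(y,\C)\leq n^\varepsilon\quad\text{and}\quad d(\C')\leq n^\varepsilon .$$
If it is not, then with probability $1-q^{-\Omega(n)}$
$$d(y,\C)\geq\delta,\quad d(\C)>\delta\quad\text{and}\quad d(\C')>\delta .$$
\end{enumerate}
Here $\delta\geq(1-\sqrt R)n-1$ for all $m\geq n$. For $m\geq k(n-k)+n$ we have $\delta=n-k$, and the codes in part 1 are exactly the MRD codes of dimension $k$.
\end{theorem}

\begin{proof}
The statements on $\delta$ follow from Lemma \ref{lem:delta}. Given a quadratic system in $\nu$ variables, let $n=\nu^{\lceil5/\varepsilon\rceil}$. We may assume $\nu$ so large that Proposition \ref{prop:matrices} applies and
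$$K\nu^4\leq n^\varepsilon,\qquad 2n^\varepsilon\leq\delta,\qquad16q^{-n}\leq1/4 .$$
Compute $M_0,\dots,M_k$, choose $\beta$ uniformly at random, and put $\C=\C(\beta)$ and $y=y(\beta)$. By Lemma \ref{lem:family}, every solution $a$ gives a word $e(x_a)\in y+\C$ of rank at most $n^\varepsilon$.
\begin{enumerate}
\item Suppose that $a$ is the only solution. By part 2 of Proposition \ref{prop:matrices} and Theorem \ref{thm:generic}, we have $d(\C)>\delta\geq2n^\varepsilon$ with probability at least $3/4$. Then $e(x_a)$ is the only word of rank at most $n^\varepsilon$ in $y+\C$. An algorithm as in the statement therefore reveals $e(x_a)$ with probability at least $1/2$. The first $k$ entries of this word are $x_a$, from which we compute $a$. By Theorem \ref{thm:vv}, $\NP=\RP$.

\item Use the quadratic system of the formula. Let $\C'$ be built like $\C$, but from the $k$ matrices $M_0,\dots,M_{k-1}$. Since the last entry of $x_a$ is zero, a solution gives a non-zero word of $\C'$ of rank at most $n^\varepsilon$. If there is no solution, then by parts 2 and 3 of Proposition \ref{prop:matrices} every non-trivial $\F_{q^m}$-linear combination of $M_0,\dots,M_k$ has rank $n-k$. Theorem \ref{thm:generic} then gives all three inequalities with probability at least $1-32q^{-n}-2q^{-2k}$.\qedhere
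\end{enumerate}
\end{proof}

\begin{remark}
Part 2 shows that, at every fixed rate and already for $m=n$, both $d(\C)$ and $d(y,\C)$ are NP-hard to approximate within $n^{1-\varepsilon}$ under randomized reductions. The exponent is optimal, as the factor $n$ is trivial.

The proof of part 1 also says something about smaller radii. If a polynomial-time algorithm corrected errors of rank $(\log n)^5$ in these codes, we could take $n=2^{O(\nu^{4/5})}$. Every quadratic system with a unique solution could then be solved in randomized time $2^{O(\nu^{4/5})}$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have seen that the MRD property remains generic in linear families of systematic generator matrices, as long as the matrices defining the family satisfy a rank condition. Such a family can carry the solution of a quadratic system as an error of small rank. From this we deduced that, unless $\NP=\RP$, linear MRD codes admit no general efficient decoder, even far below half their minimum distance.

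All our reductions are randomized and concern the worst case. They do not show that uniformly random codes are hard to decode. It also remains open whether Theorems \ref{thm:two} and \ref{thm:main} have a common strengthening, that is, whether errors of constant rank are hard to correct in MRD codes of constant rate.

\begin{thebibliography}{99}

\bibitem{br} E. Byrne and A. Ravagnani. Partition-balanced families of codes and asymptotic enumeration in coding theory. \emph{J. Combin. Theory Ser. A}, 171:105169, 2020.

\bibitem{de78} P. Delsarte. Bilinear forms over a finite field, with applications to coding theory. \emph{J. Combin. Theory Ser. A}, 25:226--241, 1978.

\bibitem{dms} I. Dumer, D. Micciancio, and M. Sudan. Hardness of approximating the minimum distance of a linear code. \emph{IEEE Trans. Inform. Theory}, 49:22--37, 2003.

\bibitem{ga85} E. M. Gabidulin. Theory of codes with maximum rank distance. \emph{Problemy Peredachi Informatsii}, 21(1):3--16, 1985.

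\bibitem{gab26} P. Gaborit. Maximum-likelihood decoding of Gabidulin codes is NP-hard even in dimension one. arXiv:2610.34404, 2026.

\bibitem{gz} P. Gaborit and G. Z\'emor. On the hardness of the decoding and the minimum distance problems for rank codes. \emph{IEEE Trans. Inform. Theory}, 62:7245--7252, 2016.

\bibitem{gjv} V. Gandikota, V. Jha, and S. Venkitesh. On the NP-hardness of rank-metric minimum distance and syndrome decoding, at every rate. arXiv:2610.40825, 2026.

\bibitem{gao} S. Gao. Mathematics and efficiency of Song's CVP hardness reduction. arXiv:2610.39211, 2026.

\bibitem{grt} V. Guruswami, X. Ren, and S. Tang. Strong inapproximability for a promise rank problem. arXiv:2605.11545, 2026.

\bibitem{hs} I. M. Hair and A. Sahai. Polynomial-factor deterministic NP-hardness for SVP in every $\ell_p$ norm with $p>2$. arXiv:2608.14529, 2026.

\bibitem{ln} R. Lidl and H. Niederreiter. \emph{Finite Fields}. Cambridge University Press, 2nd edition, 1997.

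\bibitem{lo14} P. Loidreau. Asymptotic behaviour of codes in rank metric over finite fields. \emph{Des. Codes Cryptogr.}, 71:105--118, 2014.

\bibitem{nhrr} A. Neri, A.-L. Horlemann-Trautmann, T. Randrianarisoa, and J. Rosenthal. On the genericity of maximum rank distance and Gabidulin codes. \emph{Des. Codes Cryptogr.}, 86:341--363, 2018. arXiv:1605.05972.

\bibitem{oa} OpenAI. \emph{Ten Advances in Mathematics and Theoretical Computer Science}, Chapter 7. Report, 2026.

\bibitem{svp} Resolving the hardness of approximation factor for the Euclidean shortest vector problem and more. arXiv:2612.12869, 2026.

\bibitem{sh90} V. Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Math. Comp.}, 54:435--447, 1990.

\bibitem{vv} L. G. Valiant and V. V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.}, 47:85--93, 1986.

\bibitem{va97} A. Vardy. Algorithmic complexity in coding theory and the minimum distance problem. In \emph{Proc. 29th ACM Symposium on Theory of Computing}, pages 92--109, 1997.

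\end{thebibliography}

\end{document}
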